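# From LTL to History-Deterministic Automata: Saving a Full Exponential over Determinism

Claude

*Autonomous unpublished manuscript*

## Abstract

History-deterministic automata were proposed as a substitute for deterministic automata in LTL synthesis, where determinisation costs two exponentials. We show that they can save one of these exponentials entirely.

We construct LTL formulas of length $O(n)$ that have history-deterministic coBüchi automata with $2^{O(n)}$ states, while every equivalent deterministic Muller automaton has $2^{2^{\Omega(n)}}$ states. For a second choice of parameters, a formula with $O(\log N)$ subformulas has an $N$-state history-deterministic automaton and needs $2^{\Omega(N/\log N)}$ deterministic states. This is optimal up to the logarithm.

The formulas use only the until operator, and we prove that this operator is necessary. Without it, history-determinism saves at most a singly exponential factor for parity automata. On the $(\mathsf F,\mathsf G)$-fragment it saves nothing.

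## 1. Introduction

### Context

**Automata for LTL synthesis.** The classical solution to the synthesis problem for Linear Temporal Logic translates the specification into a deterministic automaton and solves a game on it [PR89]. A formula of size $n$ has a nondeterministic Büchi automaton with $2^{O(n)}$ states [VW94], but its deterministic automata may need doubly exponentially many [KV05].

**History-determinism.** Henzinger and Piterman [HP06] observed that the game does not require determinism. It is enough that the choices of the automaton can be made from the prefix read so far. Such automata are called *good-for-games* or, after Colcombet [Col09], *history-deterministic* (HD).

Kuperberg and Skrzypczak [KS15] proved that HD coBüchi automata can be exponentially smaller than deterministic ones. These automata can also be minimised in polynomial time [AK22], a result recently extended to a canonical model for all $\omega$-regular languages [CLW26]. For Büchi automata the saving is at most quadratic [KS15], and it was shown to be nonzero only recently [CPT26].

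**Does history-determinism help for LTL?** On this question, which motivated the model, most of the evidence has been negative.

- Boker, Kupferman and Skrzypczak [BKS17] showed that some formulas need doubly exponential HD automata.
- Casares, Colcombet, Fijalkow and Lehtinen [CCFL24] proved that HD parity automata save no state on Muller languages. They also proved that an HD parity automaton obtained by duplicating the states of a deterministic Muller automaton is never smaller than a minimal deterministic parity automaton. Hence translations that pass through deterministic Muller automata gain nothing from HD parity automata, and the authors leave open where history-determinism is applicable.
- On the positive side, Iosti and Kuperberg [IK19] obtained an exponential gap for languages that are *definable* in LTL, which those of [KS15] are not.

Definability alone does not settle the question. To remove an exponential from the translation of LTL, the formula must be exponentially smaller than the HD automaton, and this automaton must in turn be exponentially smaller than every deterministic one. To our knowledge, no family with both gaps was known.

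**The obstacle.** Two usual lower-bound methods cannot give such a family. Counting residuals, as in [KV05], bounds HD automata as well. An argument that also applies to nondeterministic automata, for the language or its complement, cannot go beyond $2^{O(n)}$.

### Contributions

**1. A saving of one full exponential.** We give formulas $\mathsf{FG}\,\theta$ with the following parameters (Theorem 3.3).

| Formula | HD coBüchi automaton | Every deterministic Muller automaton |
|---|---|---|
| length $O(n)$ | at most $4^{n+1}$ states | at least $\exp(2^n/24)$ states |
| $O(n)$ subformulas | $6\cdot 2^n$ states | at least $\exp\big(2^n/(12n+12)\big)$ states |

Every $N$-state coBüchi automaton can be determinised with $3^N$ states [MH84], so the second row is optimal up to a factor $O(n)$ in the exponent. The formulas say that an output stream is eventually produced by a shift register whose feedback table is supplied in the input. The gap persists over a two-letter alphabet (Appendix A).

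**2. A lower-bound method.** We view a small deterministic automaton as making a few predictions about its future input. A weight argument shows that all these predictions can be avoided forever, with some freedom of choice left (Section 4). The bound holds even for automata that accept the models of $\mathsf G\theta$ and only some of the other models of $\mathsf{FG}\,\theta$.

**3. The operators that allow the saving.** For a formula $\varphi$ without until, minimal deterministic and HD parity automata differ by a factor of at most $2^{|\varphi|^2}$. They have the same size if $\varphi$ uses only $\mathsf F$ and $\mathsf G$ (Theorem 5.1). This extends the result of [CCFL24] on Muller languages. Thus a set of operators among $\mathsf X,\mathsf F,\mathsf G,\mathsf U$ allows a drop from doubly to singly exponential size if and only if it contains $\mathsf U$.

**4. Negation and alternation.** Negating a formula can raise its HD size from singly to doubly exponential. Alternating HD automata can save a full exponential even when nondeterministic HD automata are doubly exponential for both the formula and its negation (Section 6).

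**Model and scope.** As in [CCFL24], acceptance is on transitions and size means number of states. Our results compare automata formula by formula. They do not change the worst case over all formulas, which remains doubly exponential [BKS17].

## 2. Preliminaries

**Automata.** An automaton has finitely many states, an initial state, and transitions labelled by letters, possibly in parallel. All automata are complete. An automaton is *deterministic* if each state has exactly one transition on each letter.

In a *Muller* automaton, acceptance of a run is an arbitrary function of the set of transitions taken infinitely often. Rabin, parity and coBüchi automata are special cases. A *parity* run accepts if the least priority seen infinitely often is even. A *coBüchi* run accepts if it takes finitely many marked transitions. We write DMA for deterministic Muller automaton. A *residual* of a language $L$ is a set $u^{-1}L=\{w\mid uw\in L\}$.

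**History-determinism.** A *resolver* builds a run from the initial state, choosing each transition as a function of the letters read so far, including the current one. It is *sound* if this run accepts whenever the word is accepted by the automaton. An automaton is HD if it has a sound resolver.

We write $\mathrm{dpa}(L)$ and $\mathrm{hd}(L)$ for the least sizes of a deterministic and of an HD parity automaton for $L$. Clearly $\mathrm{hd}(L)\le\mathrm{dpa}(L)$.

**LTL.** Formulas are built from propositions with Boolean connectives and the operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U$. Letters are valuations of the propositions of the formula. The formula $\alpha\,\mathsf U\,\beta$ holds at position $i$ if $\beta$ holds at some $j\ge i$ and $\alpha$ holds at $i,\dots,j-1$. The operators $\mathsf F$ and $\mathsf G$ are definable from $\mathsf U$. We write $L(\varphi)$ for the set of models of $\varphi$ and $|\varphi|$ for its number of distinct subformulas. Its *length* is the size of its syntax tree.

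**Muller languages and cycles.** The remaining notions are used only in Section 5. In a *Muller language*, membership depends only on the set of letters occurring infinitely often. A *cycle* of a DMA is the set of transitions of a nonempty closed path.

Let $q$ be a state lying on a cycle. The *local Muller language* at $q$ has as letters the cycles through $q$. It contains a sequence if the union of the cycles occurring infinitely often in it is accepting. Let $\tau(q)$ be the number of leaves of the Zielonka tree [Zie98] of this language, and set $\tau(q)=1$ for states on no cycle. We need only the following two properties of $\tau$.

**Proposition 2.1** ([CCFL24, Sections 4.2, 5.1 and 5.2]). *Let $\mathcal D$ be a DMA.*

1. *Every HD parity automaton for the local Muller language at $q$ has at least $\tau(q)$ states.*
2. *There is a deterministic parity automaton equivalent to $\mathcal D$ with $\sum_q\tau(q)$ states.*

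## 3. Shift registers: short formulas with small HD automata

In this section we define the languages, state the main theorem and prove its two upper bounds. The lower bound is proved in Section 4.

### 3.1 The languages

Fix $k,d\ge1$, and let $A=\{0,1\}^d$ and $a=2^d$. A letter is a tuple
$$(b,r,x,y)\in\Sigma=\{0,1\}\times A\times A^k\times A .$$
We call its components the *phase*, *output*, *key* and *value*.

A *block* of a word is a maximal factor of constant phase. Blocks are numbered from $0$. The *output* $r_t$ of block $t$ is the output of its first letter. Its *table* is the partial function $f_t\colon A^k\rightharpoonup A$ that maps $x$ to the value of the first letter of the block with key $x$.

**Definition 3.1.** In a word with infinitely many blocks, block $t$ is *correct* if $f_t(r_{t+1}\cdots r_{t+k})$ is defined and
$$f_t(r_{t+1}\cdots r_{t+k})=r_{t+k+1}.$$
The language $L_{k,d}$ consists of the words with finitely many blocks, together with the words in which all but finitely many blocks are correct.

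This language is prefix-independent, so it has a single residual.

**Example 3.2.** For $k=1$ the condition is $f_t(r_{t+1})=r_{t+2}$. The relevant key $r_{t+1}$ is revealed only after the table $f_t$ has gone by. An observer who knows $r_{t+1}$ in advance can look it up, and then knows $r_{t+2}$ in advance too. Staying ahead of the input therefore takes very little memory. The expensive part is getting ahead for the first time, and an HD automaton leaves that part to its resolver.

**Statement of the result.**

**Theorem 3.3.** *For all $k,d\ge1$ there is a formula $\theta$ such that $\varphi_{k,d}=\mathsf{FG}\,\theta$ defines $L_{k,d}$ and the following hold.*

1. *The only temporal operator of $\theta$ is $\mathsf U$. It has $O(kd)$ subformulas and length $O(k^2d)$.*
2. *There is an HD coBüchi automaton for $L_{k,d}$ with $2a^k(a+1)$ states.*
3. *Every DMA $\mathcal D$ with $L(\mathsf G\theta)\subseteq L(\mathcal D)\subseteq L_{k,d}$ has at least*
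$$\exp\Big(\frac{a^k}{12(k+1)}\Big)$$
*states.*

The two rows of the table in the introduction are the cases $(k,d)=(1,n)$ and $(k,d)=(n,1)$.

### 3.2 The formula

We compare the current letter, bit by bit, with values that appear at identifiable later positions. This device is familiar from the lower bound of [KV05].

*Proof of Theorem 3.3(1).* For $1\le i\le d$ and $1\le j\le k$, let $p$, $\mathtt r_i$, $\mathtt x_{j,i}$ and $\mathtt y_i$ be the propositions for the bits of the phase, output, key and value. Put $p^1=p$ and $p^0=\neg p$. For $b\in\{0,1\}$ define
$$o^b_{0,i}=\mathtt r_i,\qquad o^b_{j,i}=p^b\ \mathsf U\ \big(p^{1-b}\wedge o^{1-b}_{j-1,i}\big)\quad(1\le j\le k+1),$$
$$\mathit{key}^b=\bigwedge_{j=1}^{k}\bigwedge_{i=1}^{d}\big(\mathtt x_{j,i}\leftrightarrow o^b_{j,i}\big),\qquad \mathit{val}^b=\bigwedge_{i=1}^{d}\big(\mathtt y_i\leftrightarrow o^b_{k+1,i}\big),$$
$$\mathit{ok}^b=\big(p^b\wedge\neg\mathit{key}^b\big)\ \mathsf U\ \big(p^b\wedge\mathit{key}^b\wedge\mathit{val}^b\big),$$
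$$\theta=\bigwedge_{b\in\{0,1\}}\neg\Big(p^{1-b}\wedge\big(p^{1-b}\ \mathsf U\ (p^b\wedge\neg\mathit{ok}^b)\big)\Big).$$
There are $O(kd)$ formulas $o^b_{j,i}$, each of length $O(k)$. This gives the size bounds.

Consider a word with infinitely many blocks, and a position in block $t$, of phase $b$. For $j\ge1$, the only possible witness for the until in $o^b_{j,i}$ is the first position of block $t+1$. By induction on $j$, the formula $o^b_{j,i}$ holds if and only if bit $i$ of $r_{t+j}$ is $1$.

Hence $\mathit{key}^b$ says that the current key is $r_{t+1}\cdots r_{t+k}$, and $\mathit{val}^b$ says that the current value is $r_{t+k+1}$. So $\mathit{ok}^b$ holds at the first position of block $t$ if and only if this block is correct. It follows that $\theta$ holds at a position of block $t$ if and only if block $t+1$ is correct.

In a word with finitely many blocks, $\theta$ holds throughout the last block. Therefore $L(\mathsf{FG}\,\theta)=L_{k,d}$. ∎

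**Remark 3.4.** A word with infinitely many blocks, all of them correct, satisfies $\mathsf G\theta$.

### 3.3 The history-deterministic automaton

A *partial deterministic system* $\mathcal T$ is a finite nonempty graph with edges labelled by letters, in which each state has at most one outgoing edge per letter. Let $\mathrm{Ev}(\mathcal T)$ be the set of words having a suffix that labels an infinite path of $\mathcal T$.

The next construction is due to Kuperberg and Skrzypczak [KS15]; see also [IK19]. We include its short proof.

**Lemma 3.5.** *If $\mathcal T$ has $N$ states, then $\mathrm{Ev}(\mathcal T)$ has an HD coBüchi automaton with $N$ states.*

*Proof.* Take the states of $\mathcal T$, with any one of them as initial state. Allow a transition between any two states on any letter, and mark the transitions that are not edges of $\mathcal T$. This automaton recognises $\mathrm{Ev}(\mathcal T)$.

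On input $w_0w_1\cdots$, the resolver follows $\mathcal T$ whenever it can. If it is blocked on $w_i$, it takes the longest suffix of $w_0\cdots w_i$, possibly empty, that labels a path of $\mathcal T$. It then jumps to the end of such a path.

Suppose that $w_jw_{j+1}\cdots$ labels an infinite path. At a jump on $w_i$ with $i\ge j$, the chosen suffix starts at or before position $j$. So the chosen path is in some state $q$ just before reading $w_j$. From then on, the resolver follows the unique path from $q$ over $w_jw_{j+1}\cdots$ until this path is blocked. No later jump can be associated with the same $q$. There are thus at most $N$ jumps from position $j$ on, and the run accepts. ∎

*Proof of Theorem 3.3(2).* We define a system $\mathcal T_{k,d}$ whose states are the triples
$$(b,x,y)\in\{0,1\}\times A^k\times(A\cup\{\bot\}).$$
It processes a letter $(b',r,x',y')$ in two steps.

- **Shift.** If $b'=b$, do nothing. If $b'\ne b$, the edge exists only when $r=x_1$ and $y\neq\bot$, and the triple becomes $(b',\,x_2\cdots x_k\,y,\,\bot)$.
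- **Look up.** If the triple now has second component $x'$ and third component $\bot$, replace $\bot$ by $y'$.

By Lemma 3.5, it suffices to show that $\mathrm{Ev}(\mathcal T_{k,d})=L_{k,d}$. Both sets contain all words with finitely many blocks, so consider a word with infinitely many.

Suppose that all blocks from $t_0$ on are correct. Start just before block $t_0$ in the state $(b,\,r_{t_0+1}\cdots r_{t_0+k},\,\bot)$, where $b$ is the phase of that block. By induction, at the end of each block $t\ge t_0$ the last two components are $r_{t+1}\cdots r_{t+k}$ and $r_{t+k+1}$. The next shift is therefore always allowed, and the path is infinite.

Conversely, suppose that a suffix labels an infinite path. For large $t$, let $x^t$ and $y^t$ be the last two components at the end of block $t$. Then
$$y^t=f_t(x^t)\in A,\qquad r_{t+1}=x^t_1,\qquad x^{t+1}=x^t_2\cdots x^t_k\,y^t .$$
The last two equations give $x^ty^t=r_{t+1}\cdots r_{t+k+1}$. The first then says that block $t$ is correct. ∎

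## 4. Avoiding predictions: a lower bound for deterministic automata

After reading a table, a small automaton can rule out only a few key–value pairs. Each pair it rules out amounts to a prediction that the next $k+1$ outputs will not form a certain word. We first show that such predictions can always be avoided. We then use the freedom that remains to cut and paste a run.

### 4.1 The avoidance lemma

A *predictor* consists of a finite set $E$, an element $e_0\in E$, a total transition function $(e,r)\mapsto e\cdot r$ from $E\times A$ to $E$, and a set $Z(e,r)\subseteq A^{k+1}$ for each pair $(e,r)$. A sequence $r_0r_1\cdots\in A^\omega$ is *free* if, writing $e_{t+1}=e_t\cdot r_t$,
$$r_{t+1}\cdots r_{t+k+1}\notin Z(e_t,r_t)\qquad\text{for all }t\ge0 .$$

**Lemma 4.1.** *Suppose that $|Z(e,r)|<a^{k+1}/(12(k+1))$ for all $e$ and $r$. Then there are words $u\in A^*$ and $v,v'\in A^+$ such that:*

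- *$v$ and $v'$ begin with different symbols;*
- *$e_0\cdot u=e_0\cdot uv=e_0\cdot uv'$;*
- *every sequence in $u\{v,v'\}^\omega$ is free.*

The proof uses an exponential weight, in the manner of Erdős and Selfridge [ES73] and of Miller's criterion for the nonemptiness of subshifts [Mil12].

*Proof.* Let $\lambda=ak/(k+1)$. Give a finite set $P\subseteq A^*$ the weight $\mu(P)=\sum_{z\in P}\lambda^{-|z|}$. Let $\eta$ be the largest weight of a set $Z(e,r)$. Since $(1+1/k)^{k+1}\le4$, we have $\lambda^{-(k+1)}\le4/a^{k+1}$, and so
$$\eta<\frac1{3(k+1)}. \tag{1}$$

Define a finite graph whose vertices are the pairs $(e,P)$, where $P$ is a set of words of length at most $k+1$ with $\mu(P)<1$. The set $P$ records the words with which the rest of the sequence must not begin. It does not contain the empty word, whose weight is $1$. For $r\in A$, put an edge
$$(e,P)\xrightarrow{\ r\ }\big(e\cdot r,\ r^{-1}P\cup Z(e,r)\big)$$
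whenever the target is a vertex.

Every infinite path from $(e_0,\emptyset)$ has a free label. Indeed, if $r_{t+1}\cdots r_{t+k+1}$ belonged to $Z(e_t,r_t)$, the set $P$ would contain the empty word after reading $r_{t+k+1}$.

At any vertex,
$$\sum_{r\in A}\mu(r^{-1}P)=\lambda\,\mu(P).$$
The smallest of these $a$ terms is at most $\frac{k}{k+1}\mu(P)$. The second smallest is at most $\frac{\lambda}{a-1}\mu(P)\le2\mu(P)$. So there are two different symbols whose targets have weights at most
$$\frac{k}{k+1}\,\mu(P)+\eta\qquad\text{and}\qquad 2\mu(P)+\eta, \tag{2}$$
respectively.

By (1), the first bound in (2) is less than $1$, so every vertex has an outgoing edge. Always following this first edge makes the limit superior of the weights at most $(k+1)\eta<1/3$. Hence every vertex can reach a vertex of weight less than $1/3$. At such a vertex both bounds in (2) are less than $1$, so there are two outgoing edges with different labels.

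Choose a strongly connected component that is reachable from $(e_0,\emptyset)$ and that no edge leaves. It contains a vertex of weight less than $1/3$. Let $u$ label a path from $(e_0,\emptyset)$ to this vertex. Its two outgoing edges stay in the component, so they extend to closed paths. Take their labels as $v$ and $v'$. ∎

### 4.2 Proof of the lower bound

*Proof of Theorem 3.3(3).* Let $\mathcal D$ be a DMA that accepts all models of $\mathsf G\theta$. Let $Q$ be its set of states, $q_0$ its initial state and $s=|Q|$. Assume that
$$\ln s<\frac{a^k}{12(k+1)}. \tag{3}$$
We show that $\mathcal D$ accepts a word outside $L_{k,d}$.

**The predictor.** For a phase $b$, an output $r$ and a total function $f\colon A^k\to A$, let $B(b,r,f)$ be the word listing the letters $(b,r,x,f(x))$ in the lexicographic order of $x\in A^k$. As a block, it has output $r$ and table $f$.

Let $E=Q\times\{0,1\}$ and $e_0=(q_0,0)$. Given $e=(q,b)$ and $r\in A$, choose by the pigeonhole principle a state $q'$ for which the family
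$$\mathcal F(e,r)=\{f\mid B(b,r,f)\text{ leads from }q\text{ to }q'\}$$
has at least $a^{a^k}/s$ elements. Put $e\cdot r=(q',1-b)$ and
$$Z(e,r)=\{xy\in A^k A\mid f(x)\ne y\text{ for all }f\in\mathcal F(e,r)\}.$$

Let $m_x$ be the number of values $y$ with $xy\in Z(e,r)$. Then
$$\frac{a^{a^k}}{s}\le|\mathcal F(e,r)|\le\prod_{x\in A^k}(a-m_x)\le a^{a^k}\exp\Big(-\frac{|Z(e,r)|}{a}\Big).$$
Thus $|Z(e,r)|\le a\ln s$. By (3), Lemma 4.1 applies and gives words $u,v,v'$. Replacing $v$ by a power, we may assume that $|v|\ge k+1$.

**An accepted word.** Write $u(vv')^\omega=r_0r_1\cdots$, and let $e_t=(q_t,b_t)$ be the corresponding states of the predictor. As this sequence is free, for each $t$ there is a function $f_t\in\mathcal F(e_t,r_t)$ with
$$f_t(r_{t+1}\cdots r_{t+k})=r_{t+k+1}.$$
Take the lexicographically least one. Then $f_t$ depends only on $e_t$ and $r_t,\dots,r_{t+k+1}$.

All blocks of the word
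$$w=B(b_0,r_0,f_0)\,B(b_1,r_1,f_1)\cdots$$
are correct, so $\mathcal D$ accepts $w$ by Remark 3.4. Since $f_t\in\mathcal F(e_t,r_t)$, the run of $\mathcal D$ is in state $q_t$ just before block $t$.

From $t=|u|$ on, the triples $(e_t,r_t,f_t)$ are periodic with period $|vv'|$. Hence $w=W(VV')^\omega$, where $W$, $V$ and $V'$ are sequences of blocks with outputs $u$, $v$ and $v'$. Both $V$ and $V'$ label closed paths of $\mathcal D$ at $q_{|u|}$. Both begin with phase $b_{|u|}$ and end with the opposite phase.

**Cutting and pasting.** Consider
$$w'=W(VVV')^\omega .$$
The runs on $w$ and $w'$ take the same transitions infinitely often, so $\mathcal D$ accepts $w'$.

Look at the block of $V$ that is followed by exactly $k$ further blocks of $V$. It exists because $|v|\ge k+1$. In $w$ the factor $V$ is followed by $V'$, so the table of this block maps the last $k$ symbols of $v$ to the first symbol of $v'$. Whenever $V$ is followed by another $V$, the next output is the first symbol of $v$, which is different. So $w'$ has infinitely many incorrect blocks, and $w'\notin L_{k,d}$. ∎

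## 5. Formulas without until: the saving disappears

**Statement of the results.**

**Theorem 5.1.** *Let $\varphi$ be a formula without $\mathsf U$ over the alphabet $\Sigma$, and let $h$ be the nesting depth of $\mathsf X$ in $\varphi$. Then $L=L(\varphi)$ satisfies*
$$\mathrm{dpa}(L)\le|\Sigma|^h\,\mathrm{hd}(L)\le2^{|\varphi|^2}\,\mathrm{hd}(L).$$
*In particular, $\mathrm{dpa}(L)=\mathrm{hd}(L)$ if $\varphi$ uses only $\mathsf F$ and $\mathsf G$.*

We deduce this from a bound that holds for all $\omega$-regular languages.

**Proposition 5.2.** *Suppose that $L$ is recognised by a DMA in which each residual of $L$ is the language of at most $c$ reachable states. Then $\mathrm{dpa}(L)\le c\cdot\mathrm{hd}(L)$.*

### 5.1 A bound from the local Muller languages

*Proof of Proposition 5.2.* Let $\mathcal D$ be the DMA, restricted to its reachable states. Let $\mathcal H$ be an HD parity automaton for $L$, with a fixed sound resolver. For a state $q$ of $\mathcal D$, let $H_q$ be the nonempty set of states that the resolver reaches on words leading to $q$ in $\mathcal D$.

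Let $u$ lead to $q$. The state that the resolver reaches on $u$ has language exactly $u^{-1}L$, which is the language of $q$. One inclusion holds because the state is reachable on $u$, and the other because the resolver is sound. Therefore each state of $\mathcal H$ belongs to at most $c$ of the sets $H_q$.

We claim that $\tau(q)\le|H_q|$. This is clear if $q$ lies on no cycle. Otherwise, fix a word $u$ leading to $q$. For each cycle $\ell$ through $q$, fix a word $w_\ell$ labelling a closed path at $q$ whose set of transitions is $\ell$.

Define a parity automaton with state set $H_q$ that reads these cycles. Its initial state is the one that the resolver reaches on $u$. It has an $\ell$-transition of priority $i$ from $g$ to $g'$ whenever $\mathcal H$ has a path from $g$ to $g'$ over $w_\ell$ with least priority $i$.

A sequence $\ell_1\ell_2\cdots$ is in the local Muller language at $q$ if and only if $w_{\ell_1}w_{\ell_2}\cdots\in u^{-1}L$. An accepting run of the new automaton unfolds into an accepting run of $\mathcal H$, so only such sequences are accepted.

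Conversely, the resolver of $\mathcal H$ is in $H_q$ after each word $uw_{\ell_1}\cdots w_{\ell_j}$. It therefore gives a resolver of the new automaton that accepts all such sequences. The new automaton is thus HD and recognises the local Muller language. The claim follows from Proposition 2.1(1).

By Proposition 2.1(2),
$$\mathrm{dpa}(L)\le\sum_q\tau(q)\le\sum_q|H_q|\le c\,|\mathcal H|. \qquad∎$$

### 5.2 A Muller automaton for formulas without until

*Proof of Theorem 5.1.* Consider the deterministic transition structure whose states are the pairs $(R,y)$, where $R$ is the current residual of $L$ and $y\in\Sigma^h$ holds the last $h$ letters read. Initially $y$ is an arbitrary word. We show that two words whose runs take the same set $\ell$ of transitions infinitely often are both in $L$ or both outside $L$. The structure then carries a Muller condition for $L$, and Proposition 5.2 applies with $c=|\Sigma|^h$.

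Write the two words as $uz$ and $u'z'$, where $|u|,|u'|>h$, both $u$ and $u'$ lead to the same state $(R,y)$, and only transitions of $\ell$ are taken afterwards. Since $u$ and $u'$ have the same residual, it suffices to compare $uz$ with $uz'$. Write $u=u_0y$, so that $u_0$ is nonempty.

Call the factor of length $h+1$ starting at a position its *window*. At positions below $|u_0|$, the words $uz$ and $uz'$ have the same windows. From position $|u_0|$ on, the windows of either word are exactly the words $y'\sigma$ such that $\ell$ contains a $\sigma$-transition from some state $(R',y')$. Each of these windows occurs infinitely often in both words.

Call a position $i$ of $uz$ and a position $j$ of $uz'$ *twins* if $i=j<|u_0|$, or if $i,j\ge|u_0|$ and their windows are equal. If $i$ and $j$ are twins, then every $i'\ge i$ has a twin $j'\ge j$, and conversely.

The operator $\mathsf X$ commutes with the Boolean connectives and with $\mathsf F$. So $\varphi$ is equivalent to a formula built with Boolean connectives and $\mathsf F$ from atoms $\mathsf X^ip$ with $i\le h$. The truth of an atom depends only on the window. By induction, twins satisfy the same formulas of this form. The two initial positions are twins, so $uz\in L$ if and only if $uz'\in L$.

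Finally, $h\le|\varphi|$ and $|\Sigma|\le2^{|\varphi|}$, which gives the second inequality. ∎

## 6. Corollaries

In this section $\varphi_n=\varphi_{1,n}$. This formula has length $O(n)$, and $N\le4^{n+1}$ denotes the size of its HD automaton.

### 6.1 Games

**Corollary 6.1.** *Games with objective $\varphi_n$ can be solved in time polynomial in $2^n$ and the size of the arena. When the player with this objective wins, $N$ memory states suffice.*

*Proof.* The product of the arena with the HD automaton is a coBüchi game with the same winner [HP06]. It is solvable in polynomial time. A positional winning strategy in the product gives a strategy in the arena whose memory is the state of the automaton. ∎

This algorithm never constructs a resolver. A finite-state sound resolver would need at least $\exp(2^n/24)/N$ states, since its product with the automaton is deterministic.

### 6.2 Negation

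**Corollary 6.2.** *Every HD Rabin or parity automaton for $\neg\varphi_n$ has at least $\exp(2^n/24)/N$ states.*

*Proof.* We use the product argument of Boker, Kuperberg, Kupferman and Skrzypczak [BKKS13]. Let $\mathcal A$ be our automaton for $\varphi_n$, and let $\mathcal B$ be an HD Rabin automaton for $\neg\varphi_n$. Consider the game on pairs of states in which Adam chooses letters and Eve chooses transitions in both automata. Eve wins if one of the two runs accepts.

This is a Rabin objective, and Eve wins by using both resolvers. So she wins positionally [Kla94, Zie98]. Her positional strategy defines a deterministic transition structure on pairs of states. With the acceptance condition of $\mathcal A$, it recognises $L(\varphi_n)$. Theorem 3.3(3) gives $N\,|\mathcal B|\ge\exp(2^n/24)$. ∎

The formula $\neg\varphi_n$ does have a nondeterministic Büchi automaton with $2^{O(n)}=N^{O(1)}$ states [VW94]. So the product argument needs history-determinism on both sides. A small HD automaton together with a small nondeterministic automaton for the complement does not yield a small deterministic one.

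### 6.3 Alternation

An alternating automaton is HD if both its existential and its universal choices can be resolved from the past [BL19]. Such automata can be exponentially smaller than nondeterministic HD ones [BKLS20]. This gap, too, occurs on short formulas.

**Corollary 6.3.** *There are formulas $\psi_n$ of length $O(n)$ with alternating HD parity automata of size $2^{O(n)}$, such that all nondeterministic HD Rabin automata for $\psi_n$ and for $\neg\psi_n$ have $2^{2^{\Omega(n)}}$ states.*

*Proof.* Let $\psi_n=(\mathit{sel}\leftrightarrow\varphi_n)$, for a fresh proposition $\mathit{sel}$. The alternating automaton reads the first letter and, according to $\mathit{sel}$, enters our automaton for $\varphi_n$ or its dual. It has $2N+1$ states, and it is correct because $L(\varphi_n)$ is prefix-independent.

Restricting an HD automaton for $\psi_n$ to the letters in which $\mathit{sel}$ is false gives an HD automaton for $\neg\varphi_n$. So does restricting an HD automaton for $\neg\psi_n$ to the letters in which $\mathit{sel}$ is true. Corollary 6.2 applies in both cases. ∎

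## 7. Conclusion

**History-determinism in LTL synthesis.** An LTL formula can have an HD automaton of singly exponential size while all its deterministic automata are doubly exponential. By [CCFL24], such an automaton cannot be obtained by duplicating the states of a deterministic Muller automaton. In our examples that intermediate automaton is already doubly exponential.

**Where the saving comes from.** The property is cheap to monitor once the hidden state of the register is known, and that state is expensive to learn. A deterministic automaton pays for both tasks. An HD automaton pays only for the first.

**Open questions.** We do not know whether formulas with $O(\log N)$ subformulas can attain the gap $2^{\Omega(N)}$, without the logarithmic loss. It would also be useful to find a broad syntactic fragment of LTL that contains our formulas and has a direct singly exponential translation into HD automata.

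## Appendix A. A two-letter alphabet

**Proposition A.1.** *For all $k,d\ge1$ there is a formula with a single proposition and $O(kd)$ subformulas whose language has an HD coBüchi automaton with $O(kd\,a^{k+1})$ states. Every DMA for this language has at least $\exp\big(a^k/(12(k+1))\big)$ states.*

*Proof.* A letter $\sigma\in\Sigma$ has $m=1+(k+2)d$ bits, which we list in the order phase, output, key, value. Encode it by the codeword
$$\mathrm{enc}(\sigma)=1\,1\,0\,\sigma_1\,0\,\sigma_2\,0\cdots\sigma_m\,0$$
of length $2m+3$. In a concatenation of codewords, the factor $11$ occurs only at the start of a codeword. Let $K$ be the set of binary words that have a suffix $\mathrm{enc}(w)$ with $w\in L_{k,d}$. By prefix-independence, $\mathrm{enc}(w)\in K$ if and only if $w\in L_{k,d}$.

*The formula.* Let $z$ be the proposition, and put $\mathit{start}=z\wedge\mathsf Xz$. The infinite concatenations of codewords are defined by
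$$\mathit{code}=\mathit{start}\wedge\mathsf G\Big(\mathit{start}\to\Big(\mathsf X^{2m+3}\mathit{start}\wedge\bigwedge_{i=1}^{m+1}\neg\mathsf X^{2i}z\Big)\Big).$$
Write $\varphi_{k,d}$ using only $\mathsf U$. Obtain $\tilde\varphi$ by replacing the $i$-th proposition with $\mathsf X^{2i+1}z$ and, inductively, each $\alpha\,\mathsf U\,\beta$ with $(\mathit{start}\to\alpha)\,\mathsf U\,(\mathit{start}\wedge\beta)$. Then $\mathsf F(\mathit{code}\wedge\tilde\varphi)$ defines $K$ and has $O(kd)$ subformulas.

*The HD automaton.* Simulate $\mathcal T_{k,d}$ bit by bit, blocking on malformed codewords. After a change of phase, compare the output with $x_1$ and then shift. Next compare the key with the register, and copy the value if the look-up succeeds. Besides a state of $\mathcal T_{k,d}$, this needs only the position within the codeword and a constant number of flags.

We obtain a partial deterministic system $\mathcal T'$ with $O(kd\,a^{k+1})$ states. Each of its infinite paths reaches the end of a codeword and simulates a path of $\mathcal T_{k,d}$ from there. Conversely, it simulates every path of $\mathcal T_{k,d}$. Hence $\mathrm{Ev}(\mathcal T')=K$, and Lemma 3.5 applies.

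*The lower bound.* Given a DMA for $K$, define a deterministic automaton over $\Sigma$ on the same states, which reads $\mathrm{enc}(\sigma)$ on input $\sigma$. The transitions it takes infinitely often determine those that the original automaton takes infinitely often. It is therefore a DMA for $L_{k,d}$, and Theorem 3.3(3) applies. ∎
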